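\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,bbm,slashed,enumerate,a4wide}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\op}{\operatorname}
\newcommand{\tr}{\op{tr}}
\newcommand{\Tr}{\op{Tr}}
\newcommand{\rk}{\op{rk}}
\newcommand{\ran}{\op{ran}}
\newcommand{\dom}{\op{dom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\car}{\mathbbm{1}}
\newcommand{\jap}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalph}{Theorem}
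\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Weyl laws and the classification of spectral triples]{Noncommutative Geometry, Semiclassical Weyl Laws, and the Classification of Spectral Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Weyl law and the $K$-homology class are complete invariants of a spectral triple at leading order. Consider two spectral triples over a separable exact $C^*$-algebra whose Weyl laws are given by faithful traces. We show that these two invariants agree if and only if there is a path of unitaries which asymptotically intertwines the representations, with compact errors, and conjugates the Dirac operators up to relatively compact perturbations. This is a Weyl--von Neumann--Voiculescu theorem for spectral triples. It needs no regularity, no restriction on the dimension, and no universal coefficient theorem. It yields a converse to the semiclassical Weyl laws of McDonald--Sukochev--Zanin and Ponge: two such triples have the same semiclassical Weyl law exactly when their Schr\"odinger operators are asymptotically conjugate, in the norm resolvent sense, by unitaries independent of the potential. We give applications to closed manifolds, Euclidean domains, and quantum tori, and show that neither exactness nor faithfulness can be dropped.
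\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Two kinds of quantities attached to an elliptic operator are insensitive to lower order terms: the volume terms in Weyl's law, and the Fredholm indices. Both have counterparts for the spectral triples of noncommutative geometry~\cite{Co94}. The indices are encoded by a class in $K$-homology. The volume terms are encoded by a trace, namely Connes' integral.

McDonald--Sukochev--Zanin~\cite{MSZ} showed that this trace governs the eigenvalue counting functions of the Schr\"odinger operators $h^2D^2+V$ as $h\to0^+$. Ponge~\cite{Po1,Po2} removed their assumptions on regularity and dimension. He derived semiclassical Weyl laws, spectral asymptotics, and integration formulas from a single spectral hypothesis, Condition~(W). In all these results the answer depends only on a number $p$ and a trace $\tau$.

This raises the inverse problem: how much of a spectral triple is determined by its Weyl law, and which other invariants survive in the semiclassical limit? We solve this problem for exact $C^*$-algebras and faithful traces. Up to unitary equivalence and lower order terms, the Weyl law determines the representation of the algebra together with $|D|$. The only further information in $D$ is its $K$-homology class.

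\subsection{Weyl laws and semiclassical equivalence}
Throughout the paper $A$ is a separable unital $C^*$-algebra. Representations are unital and, unless stated otherwise, act on separable infinite-dimensional Hilbert spaces. We write $x\equiv y$ when $x-y$ is compact.

A \emph{spectral triple over $A$} consists of a representation $\pi$ of $A$ on $\sH$ and a selfadjoint operator $D$ with compact resolvent, such that $\pi(a)$ preserves $\dom D$ and $[D,\pi(a)]$ is bounded for all $a$ in a dense unital $*$-subalgebra $\sA$. When we compare two triples, their subalgebras $\sA$ may be unrelated. We say that the triple has the \emph{Weyl law $(p,\tau)$}, where $p>0$ and $\tau\neq0$, if
\begin{equation}\label{eq:Weyl}
 \lim_{\lambda\to\infty}\lambda^{-p}\Tr\big[\pi(a)\car_{[0,\lambda]}(|D|)\big]=\tau(a)\qquad\forall a\in A.
\end{equation}
The Weyl law is \emph{faithful} if $\tau(a^*a)>0$ for all $a\ne0$. If $A=C(M)$, this says that the measure $\tau$ has full support.

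Condition~(W) of~\cite{Po1} asks that the $j$-th positive eigenvalue of $\pi(a)D^2\pi(a)$ be asymptotic to $(j/\tau[a^{-p}])^{2/p}$ for every positive invertible $a\in\sA$. It implies~\eqref{eq:Weyl} with the same $p$ and $\tau$ (Lemma~\ref{lem:W}).

\begin{definition}\label{def:equiv}
For $i=1,2$, let $\pi_i$ be a representation of $A$ on $\sH_i$ and $T_i$ a selfadjoint operator on $\sH_i$ with compact resolvent. A unitary $U:\sH_1\to\sH_2$ is a \emph{leading-order equivalence} from $(\pi_1,T_1)$ to $(\pi_2,T_2)$ if
\begin{enumerate}
\item[(E1)] $U\pi_1(a)U^*\equiv\pi_2(a)$ for all $a\in A$;
\item[(E2)] $U(\dom T_1)=\dom T_2$, and $(UT_1U^*-T_2)(T_2+i)^{-1}$ is compact.
\end{enumerate}
The two pairs are \emph{semiclassically equivalent} if there is a norm-continuous path $(U_t)_{t\geq0}$ of leading-order equivalences such that $U_t\equiv U_0$ for all $t$ and
\begin{equation*}
 \lim_{t\to\infty}\|U_t\pi_1(a)U_t^*-\pi_2(a)\|=0\qquad\forall a\in A.
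\end{equation*}
For even spectral triples $(\pi_i,D_i)$ the unitaries must preserve the gradings.
\end{definition}

\subsection{A Weyl--von Neumann theorem for spectral triples}
Exact $C^*$-algebras include all nuclear ones, and hence all commutative algebras and all quantum tori.

\begin{theoremalph}[Weyl--von Neumann Theorem]\label{thm:A}
Let $A$ be exact, and let $(\pi_i,\sH_i,D_i)$, $i=1,2$, be spectral triples over $A$ with faithful Weyl laws $(p_i,\tau_i)$. The following are equivalent:
\begin{enumerate}[(i)]
\item $p_1=p_2$ and $\tau_1=\tau_2$.
\item There is a leading-order equivalence from $(\pi_1,|D_1|)$ to $(\pi_2,|D_2|)$.
\item The pairs $(\pi_1,|D_1|)$ and $(\pi_2,|D_2|)$ are semiclassically equivalent.
\end{enumerate}
\end{theoremalph}

Under~(i), Voiculescu's theorem~\cite{Vo} gives a unitary satisfying~(E1), and matching eigenbases gives a unitary satisfying~(E2). The content of Theorem~\ref{thm:A} is that one unitary does both.

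\subsection{Classification of spectral triples}
The sign of $D$ defines a class $[D]$, which lies in $K^0(A)$ for even triples and in $K^1(A)$ for odd triples. In the odd case the two halves of the spectrum have to be counted separately. We say that the triple has the \emph{signed Weyl law $(p,\tau^+,\tau^-)$} if~\eqref{eq:Weyl} holds with $(|D|,\tau)$ replaced by $(\pm D,\tau^\pm)$. It is faithful if both $\tau^+$ and $\tau^-$ are.

\begin{theoremalph}[Classification]\label{thm:B}
Let $A$ be exact.
\begin{enumerate}[(i)]
\item Two even spectral triples over $A$ with faithful Weyl laws are semiclassically equivalent if and only if they have the same Weyl law and the same class in $K^0(A)$.
\item Two odd spectral triples over $A$ with faithful signed Weyl laws are semiclassically equivalent if and only if they have the same signed Weyl law and the same class in $K^1(A)$.
\end{enumerate}
\end{theoremalph}

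We do not assume that $A$ is simple or quasidiagonal, or that it satisfies the universal coefficient theorem (UCT).

\subsection{Schr\"odinger operators}
For $V=V^*\in A$ and $q>0$, put $H^{(q)}_V(h)=h^{2q}|D|^{2q}+\pi(V)$, and let $N(\,\cdot\,;\lambda)$ count the eigenvalues below $\lambda$. Under Condition~(W), Ponge's semiclassical Weyl law~\cite[\S1.3]{Po1} states that
\begin{equation}\label{eq:SC}
 \lim_{h\to0^+}h^pN\big(H_V^{(q)}(h);\lambda\big)=\tau\Big[(V-\lambda)_-^{\frac p{2q}}\Big]\qquad\forall\lambda\in\R.
\end{equation}
This is information about eigenvalues only. It turns out to determine the whole family of operators.

\begin{theoremalph}[Converse of the Semiclassical Weyl Law]\label{thm:C}
Let $A$ be exact, and consider two spectral triples over $A$ satisfying Condition~\textup{(W)} with faithful $\tau_1$ and $\tau_2$. The following are equivalent:
\begin{enumerate}[(i)]
\item The triples have the same semiclassical Weyl law~\eqref{eq:SC}, i.e., $p_1=p_2$ and $\tau_1=\tau_2$.
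\item There is a norm-continuous family of unitaries $U(h):\sH_1\to\sH_2$, $0<h\le1$, such that, for all $V=V^*\in A$, $q>0$, and $f\in C_0(\R)$,
\begin{equation*}
 \lim_{h\to0^+}\big\|U(h)f\big(H^{(q)}_{1,V}(h)\big)U(h)^*-f\big(H^{(q)}_{2,V}(h)\big)\big\|=0.
\end{equation*}
\end{enumerate}
\end{theoremalph}

\subsection{Operator-theoretic tools}
The proofs take place in the setting of \emph{scaled extensions} (Section~\ref{sec:scales}). A scaled extension is a representation of $A$ modulo compact operators, together with an unbounded operator $S$ whose flow fixes it modulo compact operators. For a spectral triple, $S=\frac p2\log(1+D^2)$. The Weyl law becomes a functional on $A$, called the \emph{density}. The main technical result is the following.

\begin{theoremalph}[Uniqueness of Scaled Extensions; see Section~\ref{sec:unique}]\label{thm:D}
Let $A$ be exact. Two scaled extensions of $A$ with faithful densities are equivalent if and only if they have the same density and the same class in $K^1(A)$.
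\end{theoremalph}

There are two main steps. The \emph{Exchange Lemma} (Lemma~\ref{lem:exchange}) shows that two scaled representations with the same density become equivalent after adding summands of density zero. For this we match the two representations in Hilbert--Schmidt norm on thin spectral windows. We then build a second scale, which agrees with $S$ near the subspace where the matching fails in operator norm, and is much larger elsewhere. The \emph{Absorption Lemma} (Lemma~\ref{lem:absorb}) removes the added summands.

\subsection{Earlier work}
Without the operator $D$, Theorems~\ref{thm:A} and~\ref{thm:D} correspond to the theorems of Weyl--von Neumann, Berg~\cite{Be}, Brown--Douglas--Fillmore~\cite{BDF}, and Voiculescu~\cite{Vo}, and to their asymptotic form due to Dadarlat--Eilers~\cite{DE}. The link between finite summability and hyperfiniteness was found by Connes~\cite{Co89}. Weyl laws of the form~\eqref{eq:Weyl} for spectral triples were studied by Hekkelman--McDonald~\cite{HM}.

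The closest results in method are uniqueness theorems from the classification of $C^*$-algebras. The plan of first matching two maps in $2$-norm by Connes' theorem~\cite{Co76}, and then correcting the tracially small error by absorption, is due to Schafhauser~\cite{Sc}. Hua--White~\cite{HW} used it to classify full nuclear maps into ultraproducts of matrix algebras, under the UCT, by traces and $K$-theory with coefficients. Those theorems do not apply to our spectral windows, because the compressions of $\pi$ to them need not be almost multiplicative in norm. On the other hand, our windows interact with their neighbors, and this lets us push errors to infinity. This is why the UCT is not needed and only the $K$-homology class remains.

Three other devices are borrowed. The absorption argument follows the outline of Arveson's proof~\cite{Ar} of Voiculescu's theorem. The infinite repetition in it is modeled on the swindle on a ray in coarse index theory~\cite{HRY}. The rotation in the Exchange Lemma comes from relative index theory (see~\cite{Bu}).

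\subsection{Examples}
On a closed spin manifold, the Dirac spectral triples of two metrics are semiclassically equivalent if and only if the metrics have the same volume form. On any closed manifold the operators $h^2\Delta_g+V$ can be asymptotically diagonalized, for all continuous $V$ at once. On a simple quantum torus, an even spectral triple with power-law eigenvalue asymptotics is classified by its dimension, its total volume, and its $K$-homology class. We also show that Theorem~\ref{thm:A} fails without faithfulness, and fails without exactness.

\subsection{Organization of the paper}
Section~\ref{sec:background} collects the facts about $C^*$-algebras and $K$-homology that we use. Section~\ref{sec:scales} introduces scaled extensions, and Section~\ref{sec:triples} relates them to spectral triples. The Absorption Lemma is proved in Section~\ref{sec:absorb}. The Exchange Lemma and Theorem~\ref{thm:D} are proved in Section~\ref{sec:unique}, and Theorems~\ref{thm:A}--\ref{thm:C} in Section~\ref{sec:proofs}. Sections~\ref{sec:examples} and~\ref{sec:QT} contain the examples.

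\section{Exact $C^*$-Algebras and $K$-Homology}\label{sec:background}
This section states the known results on which the proofs rely. We abbreviate ``unital completely positive'' to u.c.p. The Hilbert--Schmidt norm is $\|\cdot\|_2$, and $\tr$ is the normalized trace of a matrix algebra $M_d$.

\subsection{Exactness and amenable traces}
Represent $A$ faithfully on a Hilbert space $\sH_0$. Exactness of $A$ means that, for each finite set $\sF\subseteq A$ and each $\epsilon>0$, there are u.c.p.\ maps
\begin{equation}\label{eq:exact}
 \alpha:A\to M_r,\qquad\beta:M_r\to\sL(\sH_0),\qquad\text{with}\quad\|\beta\alpha(a)-a\|<\epsilon\quad\forall a\in\sF
\end{equation}
(see~\cite[Chapters~2--3]{BO}).

Let $\tau$ be a state on $A$. A \emph{$\tau$-approximation} is a sequence of u.c.p.\ maps $\phi_k:A\to M_{d_k}$, with $d_k\to\infty$, such that
\begin{equation*}
 \|\phi_k(ab)-\phi_k(a)\phi_k(b)\|_2^2=o(d_k)\quad\text{and}\quad\tr\phi_k(a)\to\tau(a)\qquad\forall a,b\in A.
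\end{equation*}
If one exists, then $\tau$ is an amenable trace. If moreover $A$ is exact, then the von Neumann algebra $\pi_\tau(A)''$ of the GNS representation is hyperfinite. This is due to Connes~\cite{Co76} and Brown~\cite{Br} (see also the introduction of~\cite{Sc}). The next lemma is a standard consequence (compare~\cite[Proposition~1.1]{Sc}).

\begin{lemma}\label{lem:tracial}
Let $A$ be exact, and let $\phi_k,\phi_k':A\to M_{d_k}$ be two $\tau$-approximations. There are unitaries $u_k\in M_{d_k}$ such that $\|u_k\phi_k(a)u_k^*-\phi_k'(a)\|_2^2=o(d_k)$ for all $a\in A$.
\end{lemma}
\begin{proof}
Otherwise there are a finite set $\sF$, a number $\epsilon>0$, and a free ultrafilter along which no unitary achieves an error less than $\epsilon d_k$ on $\sF$. The two sequences define trace-preserving embeddings of $\pi_\tau(A)''$ into the tracial ultraproduct of the $M_{d_k}$, which is a finite factor. By hyperfiniteness, $\sF$ is approximated arbitrarily well in $2$-norm by a finite-dimensional unital subalgebra. On such a subalgebra, two trace-preserving embeddings into a finite factor are unitarily conjugate. The conjugating unitary lifts to a sequence of unitaries, which is a contradiction.
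\end{proof}

\subsection{Extensions and $K$-homology}
General references are~\cite{Bl,HR}. An operator $W$ is \emph{essentially unitary} if $W^*W\equiv1$ and $WW^*\equiv1$. By an \emph{extension} we mean a u.c.p.\ map $\phi:A\to\sL(\sH)$ such that $\phi(ab)\equiv\phi(a)\phi(b)$. It is \emph{admissible} if $\phi(a)\equiv0$ implies $a=0$. An \emph{intertwiner} from $\phi_1$ to $\phi_2$ is a bounded operator $W$ with $W\phi_1(a)\equiv\phi_2(a)W$ for all $a$.

The group $K^1(A)$ consists of classes of extensions under direct sum. Two extensions have the same class when, after adding representations to them, they admit an essentially unitary intertwiner. The class of an odd spectral triple is that of the compression of $\pi$ by $\car_{[0,\infty)}(D)$.

\begin{proposition}[Voiculescu~\cite{Vo}; see {\cite[\S1.7]{BO}}, {\cite[Chapter~3]{HR}}]\label{prop:Voic}\
\begin{enumerate}[(i)]
\item If $\rho$ is an admissible representation, then every u.c.p.\ map $A\to M_r$ is a pointwise limit of maps $w^*\rho(\cdot)w$, where $w$ is an isometry defined on $\C^r$.
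\item Any two admissible representations have a unitary intertwiner.
\item An admissible extension of class zero has an essentially unitary intertwiner to a representation.
\end{enumerate}
\end{proposition}

An essentially unitary intertwiner $W$ between two \emph{representations} has a class $[W]\in K^0(A)$, and every class arises in this way. The class is additive under direct sums and composition, and is unchanged by compact perturbations and norm-continuous homotopies. It vanishes if $W$ is a unitary that intertwines exactly, and it determines the index of $W$. The class of an even spectral triple is that of $D(1+D^2)^{-1/2}:\sH^+\to\sH^-$. In both parities, the class of a Fredholm module is invariant under pointwise norm-continuous deformations of the representation.

\begin{remark}\label{rmk:Paschke}
If $\pi$ is an admissible representation, then every class in $K^0(A)$ comes from an intertwiner of $\pi$ with itself. Indeed, start with an intertwiner from $\rho_1$ to $\rho_2$, and add the identity of $(\rho_1\oplus\rho_2\oplus\pi)^{\oplus\infty}$. This gives an intertwiner of an admissible representation with itself. Now conjugate by the unitary of Proposition~\ref{prop:Voic}(ii).
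\end{remark}

\begin{proposition}[Dadarlat--Eilers~{\cite[Theorem~3.12]{DE}}]\label{prop:DE}
Let $U$ be a unitary intertwiner between admissible representations $\pi_1$ and $\pi_2$, with $[U]=0$. There is a norm-continuous path of unitaries $U_t\equiv U$, $t\geq0$, such that $\|U_t\pi_1(a)U_t^*-\pi_2(a)\|\to0$ as $t\to\infty$ for all $a\in A$.
\end{proposition}

\section{Scales and Controlled Operators}\label{sec:scales}
We now set up a calculus of operators that, at high energy, move the spectral parameter by a vanishing amount.

\subsection{Controlled operators}
A \emph{scale} is a selfadjoint operator $S\geq0$ with compact resolvent. Given scales $S_1$ on $\sH_1$ and $S_2$ on $\sH_2$, and a bounded operator $x:\sH_1\to\sH_2$, set $\sigma_s(x)=e^{isS_2}xe^{-isS_1}$.

\begin{definition}
The operator $x$ is \emph{controlled} if $s\mapsto\sigma_s(x)$ is norm-continuous and $\sigma_s(x)\equiv x$ for all $s\in\R$.
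\end{definition}

Compact operators are controlled. So are sums, products, adjoints, and norm limits of controlled operators. The notion does not change if both scales are multiplied by the same positive constant.

Let $(x_{ij})$ be the matrix of $x$ in eigenbases of $S_2$ and $S_1$, with eigenvalues $\mu_i$ and $\lambda_j$. For a function $f$, we write $[f,x]$ for the matrix $\big((f(\mu_i)-f(\lambda_j))x_{ij}\big)$. If $[\id,x]$ is the matrix of a compact operator $K$, then $\sigma_s(x)-x=i\int_0^s\sigma_u(K)\,du$. Thus
\begin{equation}\label{eq:criterion}
 [\id,x]\ \text{is compact}\ \Longrightarrow\ x\ \text{is controlled}.
\end{equation}
In particular, the identity is controlled between two scales whose difference is compact.

We say that $x$ has \emph{propagation} $\le r$ if $x_{ij}=0$ whenever $|\mu_i-\lambda_j|>r$. If $x$ is controlled and $\psi\in L^1(\R)$ has integral $1$, then
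\begin{equation}\label{eq:smoothing}
 \psi*x:=\int\psi(s)\sigma_s(x)\,ds\equiv x.
\end{equation}
Let $x^{(r)}=\psi*x$, where $\psi$ is the Fej\'er kernel whose Fourier transform is supported in $[-r,r]$. For \emph{every} $r>0$,
\begin{equation}\label{eq:Fejer}
 x^{(r)}\equiv x,\qquad\|x^{(r)}\|\le\|x\|,\qquad x^{(r)}\ \text{has propagation}\le r.
\end{equation}
Moreover, $x^{(r)}\to x$ in norm as $r\to\infty$, and $(x^*)^{(r)}=(x^{(r)})^*$.

\begin{lemma}\label{lem:Lip}
If $y$ has propagation $\le r$ and $f$ is $L$-Lipschitz, then $\|[f,y]\|\le12Lr\|y\|$.
\end{lemma}
\begin{proof}
Let $P_k$ and $Q_k$ be the spectral projections of $S_1$ and $S_2$ for $[kr,(k+1)r)$. Then $y=\sum_{|j|\le1}\sum_kQ_{k+j}yP_k$. Subtracting the constant $f(kr)$ from $f$ shows that $\|[f,Q_{k+j}yP_k]\|\le4Lr\|y\|$. For fixed $j$ these blocks have orthogonal domains and orthogonal ranges.
\end{proof}

A \emph{magnification} is a function on $[0,\infty)$ of the form
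\begin{equation*}
 \theta(s)=\sum_{n\geq0}(s-t_n)_+,\qquad t_0=0,\quad t_{n+1}\geq t_n+1.
\end{equation*}
It is a homeomorphism of $[0,\infty)$ with slope $n+1$ on $[t_n,t_{n+1}]$. A property holds for \emph{all slow magnifications} if there is a sequence $(T_n)$ such that it holds whenever $t_n\geq T_n$ for all $n\geq1$. Finitely many such properties can be met at the same time.

\begin{lemma}\label{lem:magnify}\
\begin{enumerate}[(i)]
\item For any magnification $\theta$, a bounded operator of finite propagation for the scales $\theta(S_1)$, $\theta(S_2)$ is controlled for $S_1$, $S_2$.
\item Let $\mathscr X$ be a separable set of operators controlled for $S$. For all slow magnifications $\theta$, the elements of $\mathscr X$ are controlled for $\theta(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $y$ be such an operator, and let $\epsilon>0$. The slope of $\theta$ tends to infinity. Hence, for large $u$, the operator $y\car_{(u,\infty)}(S_1)$ has propagation $\le\epsilon$ for $S_1$, $S_2$. The rest of $y$ has finitely many non-zero entries. By Lemma~\ref{lem:Lip}, $[\id,y]$ is within $12\epsilon\|y\|$ of a finite-rank operator. Now use~\eqref{eq:criterion}.

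(ii) By~\eqref{eq:Fejer} it suffices to treat a sequence $(x_j)$ of controlled operators of finite propagation. Let $x$ be one of them, with propagation $\le r$, and put $f_t(s)=(s-t)_+$. For $\epsilon<r$ write $x=x^{(\epsilon)}+K$, where $K$ is compact with propagation $\le r$. By Lemma~\ref{lem:Lip},
\begin{equation*}
 \big\|[f_t,x]-[f_t,K\car_{[0,u]}(S)]\big\|\le12\epsilon\|x\|+12r\|K\car_{(u,\infty)}(S)\|.
\end{equation*}
The right-hand side does not depend on $t$ and can be made arbitrarily small. The matrix $[f_t,K\car_{[0,u]}(S)]$ has finitely many non-zero entries, and vanishes for $t\geq u+r$. Therefore $[f_t,x]$ is compact and tends to $0$ in norm as $t\to\infty$.

Choose $T_n$ so that $\|[f_t,x_j]\|\le2^{-n}$ for $t\geq T_n$ and $j\le n$. If $t_n\geq T_n$, then $[\theta,x_j]=\sum_n[f_{t_n},x_j]$ is compact, and~\eqref{eq:criterion} applies to the scale $\theta(S)$.
\end{proof}

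\subsection{Scaled extensions}
\begin{definition}
A \emph{scaled extension} is a triple $X=(\phi,\sH,S)$, where $\phi$ is an extension on $\sH$ and $S$ is a scale for which every $\phi(a)$ is controlled. It is a \emph{scaled representation} if $\phi$ is a representation. It has \emph{density} $\tau$ if
\begin{equation}\label{eq:density}
 \lim_{t\to\infty}e^{-t}\Tr\big[\phi(a)\car_{[0,t]}(S)\big]=\tau(a)\qquad\forall a\in A,
\end{equation}
and it is \emph{negligible} if it has density $0$. A controlled intertwiner $W:X_1\to X_2$ is an \emph{embedding} if $W^*W\equiv1$, and an \emph{equivalence} if it is essentially unitary. In the latter case we write $X_1\sim X_2$.
\end{definition}

One may use $[0,t)$ instead of $[0,t]$ in~\eqref{eq:density}. If $K$ is compact and $E$ runs over finite-rank projections, then $\|KE\|_2^2$ and $\Tr[KE]$ are $o(\rk E)$ as $\rk E\to\infty$. In particular, a scaled extension with a faithful density is admissible.

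\begin{lemma}\label{lem:compare}
Let $W^*W\equiv1$, and let $b_1,b_2\geq0$ be bounded operators with $b_1\equiv W^*b_2W$. Let $E_t$ and $E_t'$ be finite-rank projections such that $\rk E_t\to\infty$ and $\|(1-E_t')WE_t\|\to0$ as $t\to\infty$. Then
\begin{equation*}
 \Tr[b_1E_t]\le\Tr[b_2E_t']+o(\rk E_t).
\end{equation*}
Consequently, if $X_1\sim X_2$ and $X_2$ has density $\tau$, then so does $X_1$.
\end{lemma}
\begin{proof}
Choose a contraction $W_0\equiv W$. Up to errors $o(\rk E_t)$,
\begin{equation*}
 \Tr[b_1E_t]=\|b_2^{1/2}W_0E_t\|_2^2=\|b_2^{1/2}E_t'W_0E_t\|_2^2\le\Tr[b_2E_t'].
\end{equation*}
If $W$ is controlled, then $W\equiv W^{(\epsilon)}$, and so the hypothesis holds for $E_t=\car_{[0,t]}(S_1)$ and $E_t'=\car_{[0,t+\epsilon]}(S_2)$. For an equivalence, apply the inequality to $W$ and $W^*$, first with $b_i=1$ and then with $b_i=\phi_i(a)$, $a\geq0$. Finally let $\epsilon\to0$.
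\end{proof}

\begin{lemma}\label{lem:transport}
Let $X=(\phi,\sH,S)$ be a scaled extension, and let $W$ be an essentially unitary intertwiner from $\phi$ to a representation $\rho$ on $\sH'$. There is a scale $S'$ such that $(\rho,\sH',S')$ is a scaled representation and $W$ is an equivalence.
\end{lemma}
\begin{proof}
For large $u$, the polar part $W_0$ of $W\car_{(u,\infty)}(S)$ is a partial isometry with initial projection $\car_{(u,\infty)}(S)$ and finite-dimensional cokernel, and $W_0\equiv W$. Put $S'=W_0SW_0^*$. Then $\sigma_s(W_0)=W_0$, and $\rho(a)\equiv W_0\phi(a)W_0^*$ is controlled.
\end{proof}

\begin{lemma}\label{lem:complement}
Let $V:Y\to X$ be an embedding, where $Y$ is negligible and $X$ has density $\tau\neq0$. Then $X\sim X'\oplus Y$ for some scaled extension $X'$ of density $\tau$.
\end{lemma}
\begin{proof}
Write $X=(\phi,\sH,S)$, and put $e=\psi*(VV^*)$ with $\psi$ a Gaussian. Then $e$ is selfadjoint and $e^2\equiv e\equiv VV^*$. The map $s\mapsto\sigma_s(e)$ is norm-differentiable, and its derivative is compact because $\int\psi'=0$. Pick $c\in(0,1)$ outside the spectrum of $e$, and let $Q=\car_{(c,\infty)}(e)$. Then $Q\equiv VV^*$, so $Q$ commutes with $\phi$ modulo compacts. By Cauchy's formula $\sigma_s(Q)$ also has a compact derivative. Thus $Q$ preserves $\dom S$ and $[S,Q]$ is compact.

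It follows that $QSQ+(1-Q)S(1-Q)$ is a compact perturbation of $S$. Hence $X\sim X'\oplus X''$, where $X'$ and $X''$ are the compressions of $X$ by $1-Q$ and $Q$. The operator $QV$ is an equivalence from $Y$ to $X''$. By Lemma~\ref{lem:compare}, $X''$ is negligible and $X'\oplus X''$ has density $\tau$. So $X'$ has density $\tau$.
\end{proof}

\section{Spectral Triples and Condition (W)}\label{sec:triples}
Here we pass from spectral triples to scaled extensions, and from controlled unitaries back to leading-order equivalences. We write $\jap x=(1+x^2)^{1/2}$.

\begin{lemma}\label{lem:triple}
Let $(\pi,\sH,D)$ be a spectral triple over $A$, and let $p>0$. Then $(\pi,\sH,p\log\jap D)$ is a scaled representation, and $D\jap D^{-1}$ and $\car_{[0,\infty)}(D)$ commute with $\pi$ modulo compacts. If the triple has the Weyl law $(p,\tau)$, then this scaled representation has density $\tau$.
\end{lemma}
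\begin{proof}
Let $a\in\sA$, and let $g$ be a bounded smooth function with $g',g''\in L^2(\R)$. Then $g'(x)=\int\gamma(u)e^{iux}du$ with $\|\gamma\|_{L^1}\le C\|g'\|_{H^1}$. Comparing matrix entries in an eigenbasis of $D$ gives
\begin{equation*}
 [g(D),\pi(a)]=\int_\R\int_0^1\gamma(u)\,e^{iutD}[D,\pi(a)]e^{iu(1-t)D}\,dt\,du.
\end{equation*}
Hence $\|[g(D),\pi(a)]\|\le C\|g'\|_{H^1}\|[D,\pi(a)]\|$. Let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$, and put $g_R(x)=g(x)\chi(x/R)$. Then $g_R(D)$ has finite rank and $g_R'\to g'$ in $H^1$. So $[g(D),\pi(a)]$ is compact.

This applies to $x\jap x^{-1}$ and to $g_s(x)=\jap x^{is}$, and $\|g_s'\|_{H^1}\to0$ as $s\to0$. The assertions about $\pi(a)$ follow for $a\in\sA$, and then for $a\in A$ by density. The last assertion restates~\eqref{eq:Weyl}.
\end{proof}

\begin{lemma}\label{lem:W}
Condition~\textup{(W)} implies the Weyl law~\eqref{eq:Weyl}.
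\end{lemma}
\begin{proof}
For $h\le1$, the function $h^pN(H_V^{(1)}(h);\lambda)$ vanishes for $\lambda\le-\|V\|$ and is bounded by $C(1+|\lambda|)^{p/2}$. We may therefore integrate~\eqref{eq:SC} against $e^{-\lambda}d\lambda$. For $V=sa$, with $a\geq0$ and $s\in\R$, this gives
\begin{equation*}
 \lim_{h\to0^+}h^p\Tr\big[e^{-h^2D^2-s\pi(a)}\big]=\Gamma\big(1+\tfrac p2\big)\tau\big[e^{-sa}\big].
\end{equation*}
These are differentiable convex functions of $s$, so their derivatives at $s=0$ converge. That is, $h^p\Tr[\pi(a)e^{-h^2D^2}]\to\Gamma(1+\frac p2)\tau(a)$. Karamata's Tauberian theorem now gives~\eqref{eq:Weyl}.
\end{proof}

\begin{lemma}\label{lem:regularize}
Let $T_1$, $T_2$ be selfadjoint with compact resolvents, and put $S_i=\log\jap{T_i}$ and $F_i=T_i\jap{T_i}^{-1}$. Let $(U_t)_{t\geq0}$ be a norm-continuous path of controlled unitaries with $U_tF_1\equiv F_2U_t$. There is a norm-continuous path of unitaries $U_t'\equiv U_t$ satisfying~\textup{(E2)}, such that $\|U_t'-U_t\|\to0$ as $t\to\infty$. If the $S_i$ and $U_t$ preserve given gradings, then so does $U_t'$.
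\end{lemma}
\begin{proof}
Let $\psi_\delta$ be the centered Gaussian of variance $\delta$. As $\delta\to0$ we have $\psi_\delta*U_t\to U_t$, locally uniformly in $t$. Choose a continuous function $\delta(t)>0$ such that $y_t=\psi_{\delta(t)}*U_t$ satisfies $\|y_t-U_t\|<(2+t)^{-1}$. Set $U_t'=y_t(y_t^*y_t)^{-1/2}$. Only~(E2) needs checking, and we drop the index $t$.

The map $s\mapsto\sigma_s(y)$ extends to the entire function $\int\psi_\delta(s-z)\sigma_s(U)\,ds$, whose values are $\equiv U$ by~\eqref{eq:smoothing}. At $z=-i$ we find that $y$ maps $\dom T_1$ into $\dom T_2$, with $\jap{T_2}y\jap{T_1}^{-1}\equiv U$. The corresponding statement holds for $y^*$.

Thus $y^*y$ acts on the Hilbert space $\dom T_1$ as a compact perturbation of the identity. Its spectrum there consists of $1$ and of eigenvalues. These are also eigenvalues on $\sH_1$, and so they are positive. By Cauchy's formula, $(y^*y)^{-1/2}$ too acts on $\dom T_1$ as a compact perturbation of the identity. Hence $U'(\dom T_1)=\dom T_2$ and $\jap{T_2}U'\jap{T_1}^{-1}\equiv U$. Finally,
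\begin{equation*}
 (T_2U'-U'T_1)\jap{T_1}^{-1}\equiv F_2U-UF_1\equiv0.
\end{equation*}
Multiplying on the right by the bounded operator $\jap{T_1}U'^*(T_2+i)^{-1}$ gives~(E2).
\end{proof}

\begin{lemma}\label{lem:E2}
If a unitary $U$ satisfies~\textup{(E2)}, then $UF_1U^*\equiv F_2$, and
\begin{equation}\label{eq:fhT}
 \lim_{h\to0^+}\|Uf(hT_1)U^*-f(hT_2)\|=0\qquad\forall f\in C_0(\R).
\end{equation}
In particular, for every $c>1$,
\begin{equation}\label{eq:offdiag}
 \lim_{\lambda\to\infty}\big\|\car_{(c\lambda,\infty)}(|T_2|)\,U\,\car_{[0,\lambda]}(|T_1|)\big\|=0.
\end{equation}
\end{lemma}
\begin{proof}
A symmetric relatively compact perturbation of $T$ changes $T\jap T^{-1}$ by a compact operator~\cite[Proposition~3.4]{Le}. This is the first claim. Put $T'=UT_1U^*$ and $K=(T'-T_2)(T_2+i)^{-1}$. Then
\begin{equation*}
 (hT_2+i)^{-1}-(hT'+i)^{-1}=(hT'+i)^{-1}K\cdot h(T_2+i)(hT_2+i)^{-1}.
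\end{equation*}
The last factor is bounded for $h\le1$, and tends to $0$ strongly together with its adjoint. As $K$ is compact, \eqref{eq:fhT} holds for $f(x)=(x+i)^{-1}$. The Stone--Weierstrass theorem extends it to $C_0(\R)$. For~\eqref{eq:offdiag}, take $h=1/\lambda$ and a function $f$ equal to $1$ on $[-1,1]$ and supported in $[-c,c]$.
\end{proof}

\section{The Absorption Lemma}\label{sec:absorb}
The goal of this section is to show that a scaled extension with a faithful density absorbs every negligible scaled representation. In this section and the next two, $A$ is exact.

\subsection{Spectral windows}
Given a magnification $\theta$, we put
\begin{equation*}
 s_k=\theta^{-1}(k),\qquad m_k=e^{s_{k+1}}-e^{s_k},\qquad k\in\N_0.
\end{equation*}
Suppose $s_k\in[t_n,t_{n+1})$. Within distance $1$ of $s_k$ the slope of $\theta$ lies between $n$ and $n+2$. Hence, for fixed $u\in\R$ and $k\to\infty$,
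\begin{equation}\label{eq:slope}
 \theta^{-1}(k+u)=s_k+u/n+O(n^{-2}),\qquad m_k\sim e^{s_k}/n.
\end{equation}
In particular, $s_{k+1}-s_k\to0$ and $m_{k+1}/m_k\to1$.

\begin{lemma}\label{lem:windows}
Let $X=(\phi,\sH,S)$ have density $\tau$. For all slow magnifications $\theta$, the following hold, with $\Theta=\theta(S)$.
\begin{enumerate}[(i)]
\item Every $\phi(a)$ is controlled for $\Theta$.
\item If $\tau=0$, then $\rk\car_{[0,k+1]}(\Theta)=o(m_k)$.
\item Suppose $\tau\neq0$. Fix $v>0$, and put $P_k=\car_{[k,k+v)}(\Theta)$. Then
\begin{equation}\label{eq:Folner}
 \rk P_k\sim v\tau(1)m_k,\qquad\|(1-P_k)\phi(a)P_k\|_2^2=o(m_k)\quad\forall a\in A,
\end{equation}
and the compressions $P_k\phi(\cdot)P_k$ form a $\tau/\tau(1)$-approximation.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(i) is Lemma~\ref{lem:magnify}(ii). Let $(a_j)$ be a dense sequence in $A$ with $a_0=1$. Choose $T_n$ so that the error in~\eqref{eq:density} is at most $n^{-2}$ for $a_0,\dots,a_n$ and all $t\geq T_n-1$. If $t_n\geq T_n$, then~\eqref{eq:slope} gives~(ii). It also gives, for all fixed $u<u'$,
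\begin{equation}\label{eq:window}
 \Tr\big[\phi(a)\car_{[k+u,k+u')}(\Theta)\big]=(u'-u)\tau(a)m_k+o(m_k),
\end{equation}
first for $a=a_j$, and then for all $a$ by density.

For~(iii), write $\phi(a)=y+K$, where $K$ is compact, $\|y\|\le\|a\|$, and $y$ has propagation $\le\epsilon$ for $\Theta$. Then $\|KP_k\|\to0$. The operator $(1-P_k)yP_k$ vanishes on the spectral subspace of $[k+\epsilon,k+v-\epsilon)$. By~\eqref{eq:window} its rank is at most $2\epsilon\tau(1)m_k+o(m_k)$. This proves~\eqref{eq:Folner}. The last claim follows from~\eqref{eq:Folner} and~\eqref{eq:window}.
\end{proof}

\subsection{Embeddings}
The first two lemmas are finite-dimensional.

\begin{lemma}\label{lem:flat}
Let $x_1,\dots,x_m\in M_d$ be selfadjoint contractions, and suppose $(m+1)N\le d/2$. There is an isometry $J:\C^N\to\C^d$ such that
\begin{equation*}
 \|J^*x_lJ-\tr(x_l)\|\le2(m+1)N/d+\sqrt{2m/d},\qquad l=1,\dots,m.
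\end{equation*}
\end{lemma}
\begin{proof}
We choose the columns $\xi_1,\dots,\xi_N$ of $J$ one at a time. Let $L$ be the orthogonal complement of all vectors $\xi_i$ and $x_l\xi_i$ chosen so far. Its codimension is at most $(m+1)N$. For a uniformly random unit vector $\xi\in L$, the mean of $\langle x_l\xi,\xi\rangle$ is the normalized trace of the compression of $x_l$ to $L$. This is within $2(m+1)N/d$ of $\tr(x_l)$. The variance is at most $1/\dim L\le2/d$. Hence for some $\xi$ all $m$ deviations from the mean are at most $\sqrt{2m/d}$, and we take it as the next column. By construction each $J^*x_lJ$ is diagonal.
\end{proof}

\begin{lemma}\label{lem:matrix}
Let $\tau$ be a faithful state and $\phi_k:A\to M_{d_k}$ a $\tau$-approximation. Let $\eta_k:A\to M_{n_k}$ be any u.c.p.\ maps with $n_k=o(d_k)$. There are linear maps $v_k:\C^{n_k}\to\C^{d_k}$ such that
\begin{equation*}
 \|v_k^*\phi_k(a)v_k-\eta_k(a)\|\to0\qquad\forall a\in A.
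\end{equation*}
\end{lemma}
\begin{proof}
Fix $\epsilon>0$ and a finite set $\sF\subseteq A$ containing $1$. By a diagonal argument it suffices to make the upper limit at most $2\epsilon$ on $\sF$.

Take $\alpha$ and $\beta$ as in~\eqref{eq:exact}. By Arveson's extension theorem, $\eta_k$ extends to a u.c.p.\ map $\tilde\eta_k$ on $\sL(\sH_0)$. Apply Stinespring's theorem to $\tilde\eta_k\beta:M_r\to M_{n_k}$. With $N=rn_k$, we get isometries $w_k:\C^{n_k}\to\C^r\otimes\C^N$ such that
\begin{equation}\label{eq:Stine}
 \|w_k^*(\alpha(a)\otimes1_N)w_k-\eta_k(a)\|<\epsilon\qquad\forall a\in\sF.
\end{equation}

As $\tau$ is faithful, $\pi_\tau^{\oplus\infty}$ is admissible. By Proposition~\ref{prop:Voic}(i), there are $b_{il}\in A$, with $i\le r$ and $l\le m$, such that the matrix
\begin{equation*}
 \alpha'(a)=\Big(\sum_{l\le m}\tau(b_{il}^*ab_{jl})\Big)_{i,j\le r}
\end{equation*}
is within $\epsilon$ of $\alpha(a)$ for $a\in\sF$. Note that $r$, $m$, and the $b_{il}$ do not depend on $k$.

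We apply Lemma~\ref{lem:flat}, with $mN=o(d_k)$ in place of $N$, to the real and imaginary parts of the matrices $x=\phi_k(b_{il})^*\phi_k(a)\phi_k(b_{jl'})$, $a\in\sF$, suitably normalized. This gives isometries $J_1,\dots,J_m:\C^N\to\C^{d_k}$ such that, in operator norm,
\begin{equation*}
 J_l^*xJ_{l'}=\delta_{ll'}\tr(x)+o(1)=\delta_{ll'}\tau(b_{il}^*ab_{jl})+o(1).
\end{equation*}
Define $u_k:\C^r\otimes\C^N\to\C^{d_k}$ by $u_k(e_i\otimes\xi)=\sum_l\phi_k(b_{il})J_l\xi$. Then $u_k^*\phi_k(a)u_k=\alpha'(a)\otimes1_N+o(1)$ for $a\in\sF$. By~\eqref{eq:Stine} we may take $v_k=u_kw_k$.
\end{proof}

\begin{proposition}\label{prop:embed}
If $X$ is a scaled extension with a faithful density and $Y$ is a negligible scaled extension, then there is an embedding $Y\to X$.
\end{proposition}
\begin{proof}
Write $X=(\phi,\sH,S)$ and $Y=(\eta,\sH_Y,S_Y)$. Choose $\theta$ so that Lemma~\ref{lem:windows} holds for both, and put $\Theta=\theta(S)$ and $\Theta_Y=\theta(S_Y)$. Let
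\begin{equation*}
 P_k=\car_{[k,k+1/2)}(\Theta),\qquad E_k=\car_{(k-1,k+1)}(\Theta_Y).
\end{equation*}
Then $\rk E_k=o(\rk P_k)$. Lemma~\ref{lem:matrix} gives maps $v_k:E_k\sH_Y\to P_k\sH$ with
\begin{equation}\label{eq:vk}
 \|v_k^*\phi(a)v_k-E_k\eta(a)E_k\|\to0\qquad\forall a\in A.
\end{equation}
Taking $a=1$ shows that they are uniformly bounded.

Let $\chi(s)=\cos(\pi s/2)$ on $[-1,1]$ and $\chi=0$ elsewhere, and put $\chi_k=\chi(\Theta_Y-k)$. Then $\sum_{k\geq0}\chi_k^2=1$. Define
\begin{equation*}
 V=\sum_{k\geq0}v_k\chi_k.
\end{equation*}
This operator is bounded, because the $v_k$ have orthogonal ranges. It has finite propagation for $\Theta_Y$, $\Theta$, and so it is controlled by Lemma~\ref{lem:magnify}(i).

For any bounded operators $z_k$ we have $\|\sum\chi_kz_k\chi_k\|\le\sup\|z_k\|$. Hence this sum is compact if $\|E_kz_kE_k\|\to0$. Let $a\in A$, and choose $y\equiv\phi(a)$ of propagation $\le1/4$ for $\Theta$. Then $P_kyP_l=0$ for $k\ne l$, and $\|P_k(y-\phi(a))P_k\|\to0$. By~\eqref{eq:vk},
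\begin{equation*}
 V^*\phi(a)V\equiv\sum_k\chi_kv_k^*yv_k\chi_k\equiv\sum_k\chi_k\eta(a)\chi_k.
\end{equation*}

Next, let $z\equiv\eta(a)$ have propagation $\le\epsilon<1$ for $\Theta_Y$, with $\|z\|\le\|a\|$. Then
\begin{equation*}
 \sum_k\chi_k\eta(a)\chi_k-\eta(a)\equiv\sum_k\chi_k[z,\chi_k].
\end{equation*}
By Lemma~\ref{lem:Lip} the $k$-th term has norm $O(\epsilon)$, and it lives on the spectral subspace of $[k-2,k+2]$. Grouping the terms by the residue of $k$ modulo $5$ shows that the sum has norm $O(\epsilon)$. Since $\epsilon$ is arbitrary, $V^*\phi(a)V\equiv\eta(a)$.

In particular $V^*V\equiv1$. Finally, $B=\phi(a)V-V\eta(a)$ satisfies $B^*B\equiv\eta(a^*a)-\eta(a^*)\eta(a)\equiv0$, so $V$ is an intertwiner.
\end{proof}

\subsection{Absorption}
\begin{lemma}[Absorption Lemma]\label{lem:absorb}
If $X$ is a scaled extension with a faithful density and $Y$ is a negligible scaled representation, then $X\oplus Y\sim X$.
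\end{lemma}
\begin{proof}
Write $Y=(\rho,\sH_Y,S_Y)$, choose $\theta$ as in Lemma~\ref{lem:windows} for $Y$, and put $\Theta_Y=\theta(S_Y)$. Let $(e_n)$ be the standard basis of $\ell^2(\N_0)$. Define a scale $S^\infty$ on $\sH_Y\otimes\ell^2(\N_0)$ by
\begin{equation*}
 \theta(S^\infty)=\Theta_Y+n\quad\text{on}\ \sH_Y\otimes e_n.
\end{equation*}
Each $\rho(a)\otimes1$ is a norm limit of operators of finite propagation for $\theta(S^\infty)$. By Lemma~\ref{lem:magnify}(i), $Y^\infty=(\rho\otimes1,\sH_Y\otimes\ell^2(\N_0),S^\infty)$ is a scaled representation. It is negligible, since $s_{k+1}-s_k\to0$ and, by Lemma~\ref{lem:windows}(ii),
\begin{equation*}
 \rk\car_{[0,s_k]}(S^\infty)=\sum_{l\le k}\rk\car_{[0,l]}(\Theta_Y)=\sum_{l\le k}o(m_l)=o(e^{s_{k+1}}).
\end{equation*}

Define isometries by $Z(\xi\otimes e_n)=\xi\otimes e_{n+1}$ and $\iota\xi=\xi\otimes e_0$. They intertwine the representations exactly, and $ZZ^*+\iota\iota^*=1$. They are controlled by Lemma~\ref{lem:magnify}(i). Let $V:Y^\infty\to X$ be an embedding, given by Proposition~\ref{prop:embed}. Then the row
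\begin{equation}\label{eq:Gamma}
 \Gamma(V)=\big(\,1-VV^*+VZV^*,\ \ V\iota\,\big)
\end{equation}
is a controlled, essentially unitary intertwiner from $X\oplus Y$ to $X$.
\end{proof}

\section{The Exchange Lemma and Uniqueness}\label{sec:unique}
We now prove Theorem~\ref{thm:D}, and then show that the $K^0$-class of an equivalence can be prescribed.

\subsection{Exchange}
\begin{lemma}[Exchange Lemma]\label{lem:exchange}
Let $X_i=(\pi_i,\sH_i,S_i)$, $i=1,2$, be scaled representations with the same density $\tau\neq0$. There are negligible scaled representations $Y_1$, $Y_2$ such that $X_1\oplus Y_2\sim X_2\oplus Y_1$.
\end{lemma}
\begin{proof}
\emph{Step 1: a common scale.} The $j$-th eigenvalue of each $S_i$ is $\log(j/\tau(1))+o(1)$. By~\eqref{eq:criterion}, the unitary that matches ordered eigenbases is controlled. Conjugating $\pi_1$ by it, and using Lemma~\ref{lem:compare}, we may assume that $\sH_1=\sH_2=\sH$ and $S_1=S_2=S$.

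\smallskip
\emph{Step 2: matching in Hilbert--Schmidt norm.} Choose $\theta$ so that Lemma~\ref{lem:windows} holds for $X_1$ and $X_2$. Put $P_k=\car_{[k,k+1)}(\theta(S))$ and $d_k=\rk P_k$, so that $d_{k+1}/d_k\to1$. Call $x$ \emph{tridiagonal} if $P_kxP_l=0$ for $|k-l|\geq2$. By~\eqref{eq:Fejer}, each $\pi_i(a)$ is tridiagonal modulo compacts.

Lemma~\ref{lem:tracial}, applied to the compressions of $\pi_1$ and $\pi_2$, gives unitaries $u_k$ of $P_k\sH$. The unitary $u=\bigoplus u_k$ is controlled for $S$, and conjugation by $u$ preserves tridiagonality and~\eqref{eq:Folner}. After replacing $\pi_1$ by $u\pi_1u^*$, we therefore have
\begin{equation*}
 \|(\pi_1(a)-\pi_2(a))P_k\|_2^2=o(d_k)\qquad\forall a\in A.
\end{equation*}
We also replace $S$ by its compact perturbation $\sum s_kP_k$.

Let $(a_n)_{n\geq1}$ be dense in the selfadjoint part of $A$. Choose selfadjoint tridiagonal operators $x_{2n-1}\equiv\pi_1(a_n)$ and $x_{2n}\equiv\pi_2(a_n)$, and put $z_n=x_{2n-1}-x_{2n}$. Then $\|z_nP_k\|_2^2=o(d_k)$.

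\smallskip
\emph{Step 3: a thin neighborhood of the defect.} For an integer $R\geq1$, put
\begin{equation*}
 L_k(R)=\sum_{n\le R}\ran\car_{(R^{-2},\infty)}\big(P_kz_n^2P_k\big)\subseteq P_k\sH.
\end{equation*}
These spaces increase with $R$, and $\dim L_k(R)\le R^2\sum_{n\le R}\|z_nP_k\|_2^2$. Hence, for fixed $R$,
\begin{equation*}
 \delta_k(R):=d_k^{-1}(3R+1)^R\max_{|l-k|\le R}\dim L_l(R)\longrightarrow0\qquad\text{as}\ k\to\infty.
\end{equation*}
Choose positive integers $R_k\to\infty$, with $R_k\le R_{k+1}\le R_k+1$, growing so slowly that $\delta_k(2R_k)\to0$. Define subspaces of $P_k\sH$ recursively by
\begin{equation*}
 L_k^{-1}=0,\qquad L_k^0=L_k(R_k),\qquad L_k^{r+1}=L_k^r+\sum_{n\le R_k}\ \sum_{|l-k|\le1}P_kx_nL_l^r\quad(r\geq0).
\end{equation*}
Then $\dim L_k^{r+1}\le(3R_k+1)\max_{|l-k|\le1}\dim L_l^r$. Since $R_l\le2R_k$ for $|l-k|\le R_k$, we get
\begin{equation}\label{eq:thin}
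 \dim L_k^{R_k}\le\delta_k(2R_k)d_k=o(d_k).
\end{equation}

Decompose $P_k\sH$ into the orthogonal pieces
\begin{equation*}
 \sH_{k,r}=L_k^r\ominus L_k^{r-1}\quad(0\le r<R_k),\qquad\sH_{k,R_k}=P_k\sH\ominus L_k^{R_k-1}.
\end{equation*}
Call $(k,r)$ and $(l,r')$ \emph{neighbors} if $|k-l|\le1$ and $|r-r'|\le1$. If $R_k,R_l\geq n$, then the block of $x_n$ from $\sH_{l,r'}$ to $\sH_{k,r}$ vanishes unless these labels are neighbors. Indeed, suppose $|k-l|\le1$ and $r\geq r'+2$. Then $r'\le R_k-2<R_l$, and so $\sH_{l,r'}\subseteq L_l^{r'}$. The operator $P_kx_n$ maps this space into $L_k^{r-1}$, which is orthogonal to $\sH_{k,r}$. The case $r'\geq r+2$ follows by taking adjoints.

We identify a function $f(k,r)$ with the operator that acts on $\sH_{k,r}$ by this scalar. Call $f$ \emph{slowly varying} if its differences between neighbors tend to $0$ as $k\to\infty$, uniformly in $r$. Apart from finitely many blocks, $x_n$ is a sum of nine operators, each of which shifts the label by a fixed amount. Therefore
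\begin{equation}\label{eq:slow}
 fx_n-x_nf\ \text{is compact for every slowly varying}\ f.
\end{equation}

\smallskip
\emph{Step 4: the second scale.} Between neighbors, $r/R_k$ changes by $O(1/R_k)$. So the functions
\begin{equation*}
 g(k,r)=\sqrt{R_k}\,\Big(\frac r{R_k}-\frac12\Big)_+,\qquad\omega(k,r)=\frac\pi2\min\Big(1,\frac{2r}{R_k}\Big)
\end{equation*}
are slowly varying. So is $S$, which is the function $s_k$. Put $S'=S+g$. By~\eqref{eq:slow} and~\eqref{eq:criterion}, every $x_n$ is controlled for $S'$. Hence $Y_i=(\pi_i,\sH,S')$ is a scaled representation for $i=1,2$.

We check that $Y_i$ is negligible by counting the eigenvalues of $S'$ in $[0,t]$. By~\eqref{eq:thin}, the pieces with $r<R_k$ contribute at most $\sum_{s_k\le t}o(d_k)=o(e^t)$. On $\sH_{k,R_k}$ we have $g=\sqrt{R_k}/2\to\infty$. So, for any fixed $M$, these pieces contribute at most
\begin{equation*}
 O(1)+\rk\car_{[0,t-M]}(S)=\big(\tau(1)e^{-M}+o(1)\big)e^t.
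\end{equation*}
As $M$ is arbitrary, the total is $o(e^t)$.

\smallskip
\emph{Step 5: the rotation.} Consider the unitary
\begin{equation*}
 \Omega=\begin{pmatrix}\sin\omega&\cos\omega\\-\cos\omega&\sin\omega\end{pmatrix}\quad\text{on}\ \sH\oplus\sH.
\end{equation*}
Since $g\cos\omega=0$, it commutes with $S\oplus S'$, and so it is controlled. By~\eqref{eq:slow}, its entries commute with $\pi_1$ and $\pi_2$ modulo compacts.

Moreover, $\sin\omega$ vanishes on $L_k^0$. On $P_k\sH\ominus L_k^0$ the operator $z_n$ has norm at most $1/R_k$, as soon as $R_k\geq n$. The blocks of the tridiagonal operator $z_n\sin\omega$ thus tend to $0$, and so it is compact. Hence $\pi_1(a)\sin\omega\equiv\pi_2(a)\sin\omega$ for all $a\in A$. Altogether,
\begin{equation*}
 \Omega\,\big(\pi_1(a)\oplus\pi_2(a)\big)\equiv\big(\pi_2(a)\oplus\pi_1(a)\big)\,\Omega\qquad\forall a\in A.
\end{equation*}
So $\Omega$ is an equivalence from $X_1\oplus Y_2$ to $X_2\oplus Y_1$.
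\end{proof}

\subsection{Proof of Theorem~\ref{thm:D}}
\begin{proof}[Proof of Theorem~\ref{thm:D}]
Equivalent scaled extensions have the same class by definition, and the same density by Lemma~\ref{lem:compare}. Conversely, let $X_i=(\phi_i,\sH_i,S_i)$ have the same faithful density $\tau$ and the same class.

If both are scaled representations, then the Exchange Lemma and the Absorption Lemma give
\begin{equation*}
 X_1\sim X_1\oplus Y_2\sim X_2\oplus Y_1\sim X_2.
\end{equation*}

In general, $Y=(\phi_1,\sH_1,2S_1)$ is a negligible scaled extension with the same class as $X_1$ and $X_2$. By Proposition~\ref{prop:embed} and Lemma~\ref{lem:complement}, $X_i\sim X_i'\oplus Y$, where $X_i'$ has density $\tau$. Thus $X_i'$ is admissible and has class zero. By Proposition~\ref{prop:Voic}(iii) and Lemma~\ref{lem:transport}, it is equivalent to a scaled representation, which again has density $\tau$. The first case gives $X_1'\sim X_2'$, and hence $X_1\sim X_2$.
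\end{proof}

\subsection{Prescribing the class of an equivalence}
\begin{proposition}\label{prop:K0}
Let $X=(\pi,\sH,S)$ be a scaled representation that has a density. Let $P$ be a projection that commutes with $S$, and with $\pi$ modulo compacts. Suppose that the compression $X_P$ of $X$ by $P$ has a faithful density. Then every class in $K^0(A)$ is of the form $[W]$, where $W:X\to X$ is an equivalence commuting with $P$.
\end{proposition}
\begin{proof}
The representation $\pi$ is admissible. By Remark~\ref{rmk:Paschke}, the given class is $[w]$ for an essentially unitary intertwiner $w$ of $\pi$ with itself. Put $Y_0=(\pi,\sH,2S)$. By Lemma~\ref{lem:transport}, $w$ is an equivalence from $Y_0$ to some scaled representation $Y_1=(\pi,\sH,S')$. Both are negligible.

Form $Y_0^\infty$ and $Y_1^\infty$ as in the proof of the Absorption Lemma, and choose embeddings $V_i:Y_i^\infty\to X_P$. We regard them as embeddings into $X$ with range in $P\sH$. Then~\eqref{eq:Gamma} defines equivalences $\Gamma(V_i):X\oplus Y_i\to X$, and
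\begin{equation*}
 W=\Gamma(V_1)\,(1\oplus w)\,\Gamma(V_0)^*
\end{equation*}
is an equivalence of $X$ with itself. It commutes with $P$, since $W$ and $W^*$ are the identity on $(1-P)\sH$.

It remains to see that $[\Gamma(V_0)]=[\Gamma(V_1)]$, a statement that does not involve the scales. Both $V_i$ are intertwiners from $\pi\otimes1$ to $\pi$. For $0\le t\le\pi/2$, the column $\tilde V_t$ with entries $(\cos t)V_0$ and $(\sin t)V_1$ is an intertwiner from $\pi\otimes1$ to $\pi\oplus\pi$, and $\tilde V_t^*\tilde V_t\equiv1$. Up to the order of the summands, $\Gamma(\tilde V_t)$ is a homotopy from $\Gamma(V_0)\oplus1$ to $\Gamma(V_1)\oplus1$. Hence $[W]=[w]$.
\end{proof}

\section{Classification of Spectral Triples}\label{sec:proofs}
We can now prove the three main theorems. When the two triples have the same exponent $p$, we write $X_i=(\pi_i,\sH_i,p\log\jap{D_i})$ for the scaled representations of Lemma~\ref{lem:triple}.

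\begin{proof}[Proof of Theorem~\ref{thm:A}]
(i)$\Rightarrow$(iii). Theorem~\ref{thm:D} gives an equivalence $W:X_1\to X_2$. By Proposition~\ref{prop:K0} with $P=1$, we may compose it with a self-equivalence of $X_2$ to arrange that $[W]=0$. Then $W$ has index zero, and so $W\equiv U$ for a unitary $U$. Proposition~\ref{prop:DE} gives a path $U_t\equiv U$ that asymptotically intertwines $\pi_1$ and $\pi_2$. Each $U_t$ is controlled. We conclude by Lemma~\ref{lem:regularize} with $T_i=|D_i|$, for which $F_i\equiv1$.

(iii)$\Rightarrow$(ii) is immediate.

(ii)$\Rightarrow$(i). By~\eqref{eq:offdiag} and Lemma~\ref{lem:compare}, for $a\geq0$ and $c>1$,
\begin{equation}\label{eq:converse}
 \Tr\big[\pi_1(a)\car_{[0,\lambda]}(|D_1|)\big]\le\Tr\big[\pi_2(a)\car_{[0,c\lambda]}(|D_2|)\big]+o(\lambda^{p_1}).
\end{equation}
The same holds with the two triples interchanged. Taking $a=1$ gives $p_1=p_2$, and then letting $c\to1$ gives $\tau_1=\tau_2$.
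\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $F_i=D_i\jap{D_i}^{-1}$, $P_i^+=\car_{[0,\infty)}(D_i)$, and $P_i^-=1-P_i^+$.

\emph{Necessity.} Let $(U_t)$ be a semiclassical equivalence. By Lemma~\ref{lem:E2}, $U_0F_1U_0^*\equiv F_2$. So $[D_1]$ is the class of the Fredholm module $(U_0\pi_1U_0^*,F_2)$. The modules $(U_t\pi_1U_t^*,F_2)$, completed by $(\pi_2,F_2)$ at $t=\infty$, form a homotopy. Hence $[D_1]=[D_2]$. The Weyl laws agree by the argument leading to~\eqref{eq:converse}. For the signed Weyl laws, apply Lemma~\ref{lem:compare} with $b_i=P_i^\pm\pi_i(a)P_i^\pm$.

\emph{Sufficiency in the even case.} The grading splits $X_i$ as a sum $X_i^+\oplus X_i^-$ of scaled representations. The restriction $G_i:\sH_i^+\to\sH_i^-$ of $F_i$ is an equivalence that intertwines the scales exactly. By Lemma~\ref{lem:compare}, the traces in~\eqref{eq:density} for $X_i^+$ and $X_i^-$ differ by $o(e^t)$. So both have density $\tau/2$.

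As in the proof of Theorem~\ref{thm:A}, there is an equivalence $W^+:X_1^+\to X_2^+$ with $[W^+]=0$. Then $W^-=G_2W^+G_1^*$ is an equivalence from $X_1^-$ to $X_2^-$, and
\begin{equation*}
 [W^-]=[D_2]+[W^+]-[D_1]=0.
\end{equation*}
Both $W^\pm$ are therefore compact perturbations of unitaries, to which Proposition~\ref{prop:DE} applies. The direct sum of the two resulting paths consists of even controlled unitaries $U_t$ with $U_tF_1\equiv F_2U_t$. Lemma~\ref{lem:regularize} with $T_i=D_i$ finishes this case.

\emph{Sufficiency in the odd case.} Now let $X_i^\pm$ be the compression of $X_i$ by $P_i^\pm$. It is a scaled extension with density $\tau^\pm$ and class $\pm[D_i]$. Theorem~\ref{thm:D} gives equivalences $X_1^\pm\to X_2^\pm$. Their direct sum is an equivalence $W:X_1\to X_2$ with $WP_1^+=P_2^+W$. By Proposition~\ref{prop:K0} with $P=P_2^+$, we may also arrange that $[W]=0$. Since $F_i\equiv2P_i^+-1$, we have $WF_1\equiv F_2W$. We conclude as before by Proposition~\ref{prop:DE} and Lemma~\ref{lem:regularize}.
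\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
(i)$\Rightarrow$(ii). By Lemma~\ref{lem:W} and Theorem~\ref{thm:A}, there is a semiclassical equivalence $(U_t)$ from $(\pi_1,|D_1|)$ to $(\pi_2,|D_2|)$. For $f(x)=(x+i)^{-1}$, the convergence~\eqref{eq:fhT} is locally uniform in $t$, because $U_t$ is norm-continuous. So we can choose a continuous function $t(h)\to\infty$ such that~\eqref{eq:fhT} holds for this $f$ with $U$ replaced by $U(h)=U_{t(h)}$. It then holds for all $f\in C_0(\R)$. In addition, $U(h)\pi_1(V)U(h)^*\to\pi_2(V)$ in norm.

Take $\mu>\|V\|$ and put $B_j=(h^{2q}|D_j|^{2q}+i\mu)^{-1}$ for $j=1,2$. The series
\begin{equation*}
 \big(H^{(q)}_{j,V}(h)+i\mu\big)^{-1}=\sum_{n\geq0}\big(-B_j\pi_j(V)\big)^nB_j
\end{equation*}
converges uniformly in $h$, and $U(h)$ asymptotically intertwines its terms. This proves~(ii) for $f(x)=(x+i\mu)^{-1}$, and hence for all $f\in C_0(\R)$.

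(ii)$\Rightarrow$(i). Take $f$ equal to $1$ on $[-\|V\|,\lambda]$ and to $0$ on $[\lambda+\epsilon,\infty)$. Then~(ii) gives
\begin{equation*}
 N\big(H^{(1)}_{1,V}(h);\lambda\big)\le N\big(H^{(1)}_{2,V}(h);\lambda+\epsilon\big)
\end{equation*}
for small $h$, and the same holds with the triples interchanged. By~\eqref{eq:SC}, the choice $V=0$, $\lambda=1$ yields $p_1=p_2=p$. The choice $V=-a^{2/p}$, $\lambda=0$, with $\epsilon\to0$, then yields $\tau_1(a)=\tau_2(a)$ for all $a\geq0$.
\end{proof}

\begin{remark}\label{rmk:C}
The proof of (i)$\Rightarrow$(ii) uses Condition~(W) only through the Weyl law~\eqref{eq:Weyl}.
\end{remark}

\section{Examples}\label{sec:examples}
We apply the theorems to the commutative examples of~\cite{Po1}, and then show that the two hypotheses are needed. Put $c(n)=(2\pi)^{-n}|\mathbb B^n|$.

\subsection{Closed Riemannian manifolds}
Let $(M^n,g)$ be closed. The operator $\sqrt{\Delta_g}$ on $L^2(M)$ defines a spectral triple over $C(M)$ with the faithful Weyl law $(n,c(n)\nu_g)$, where $\nu_g$ is the Riemannian measure. By Theorem~\ref{thm:A}, two metrics give semiclassically equivalent triples if and only if they have the same Riemannian measure.

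The same criterion holds for the Dirac triples of a fixed spin structure. Indeed, the $K$-homology class of the Dirac operator does not depend on the metric~\cite[Chapter~11]{HR}, and its Weyl law is given by a dimensional multiple $\tau$ of $\nu_g$. In odd dimensions the microlocal Weyl law gives $\tau^\pm=\tau/2$, because the principal symbol of the sign of $\slashed D$ is odd. So Theorem~\ref{thm:B} applies.

Comparing with a diagonal triple yields a normal form.

\begin{corollary}
Let $(x_j)_{j\geq1}$ be a sequence in $M$ that is equidistributed for $\nu_g/\nu_g(M)$, and put $c=c(n)\nu_g(M)$. There are unitaries $U(h):L^2(M)\to\ell^2(\N)$ such that, for every continuous real potential $V$,
\begin{equation*}
 \lim_{h\to0^+}\Big\|U(h)\big(h^2\Delta_g+V+i\big)^{-1}U(h)^*-\op{diag}\Big(\big(h^2(j/c)^{2/n}+V(x_j)+i\big)^{-1}\Big)\Big\|=0.
\end{equation*}
\end{corollary}
\begin{proof}
The formulas $\pi(a)e_j=a(x_j)e_j$ and $De_j=(j/c)^{1/n}e_j$ define a spectral triple with the Weyl law $(n,c(n)\nu_g)$. Apply Theorem~\ref{thm:C} and Remark~\ref{rmk:C}.
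\end{proof}

Composing $\pi$ with an automorphism of $A$ gives another spectral triple over $A$. Theorem~\ref{thm:A} therefore identifies the leading-order symmetries.

\begin{corollary}
A homeomorphism $\kappa$ of $M$ preserves $\nu_g$ if and only if there is a unitary $U$ of $L^2(M)$, mapping $\dom\sqrt{\Delta_g}$ onto itself, such that $UaU^*\equiv a\circ\kappa$ for all $a\in C(M)$ and $U\sqrt{\Delta_g}\,U^*-\sqrt{\Delta_g}$ is compact relative to $\sqrt{\Delta_g}$.
\end{corollary}

\subsection{Bounded Euclidean domains}
Let $\Omega\subseteq\R^n$, $n\geq2$, be a bounded domain with smooth boundary. By~\cite[\S9.1]{Po1}, the square roots of the Dirichlet and Neumann Laplacians define spectral triples over $\C+C_0(\Omega)$. Both satisfy Condition~(W) with $p=n$ and $\tau(a)=c(n)\int_\Omega a\,dx$, which is faithful. They are thus semiclassically equivalent, and Theorem~\ref{thm:C} applies to their Schr\"odinger operators.

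\subsection{Necessity of the hypotheses}
\begin{proposition}
The implication \textup{(i)$\Rightarrow$(ii)} of Theorem~\ref{thm:A} fails if either faithfulness or exactness is dropped.
\end{proposition}
\begin{proof}
\emph{Faithfulness.} Let $A=\C^2$ act diagonally on $\ell^2\oplus\ell^2$, and put
\begin{equation*}
 D_1=\op{diag}(j)\oplus\op{diag}(j^2),\qquad D_2=\op{diag}(j)\oplus\op{diag}(j^3).
\end{equation*}
These triples have the same Weyl law, with $p=1$. The lower right corner of a leading-order equivalence would be essentially unitary. By~\eqref{eq:offdiag} and Lemma~\ref{lem:compare}, this would give $(1-o(1))\lambda^{1/2}\le(2\lambda)^{1/3}$, which is false.

\emph{Exactness.} The group $G=\op{SL}_3(\Z)$ is infinite, residually finite, and has property~(T). Choose pairwise inequivalent finite-dimensional irreducible unitary representations $\rho_n$, $n\geq1$, whose normalized characters converge pointwise. Let $A$ be the $C^*$-algebra generated by the image of $G$ under $\bigoplus\rho_n$. The traces $\tau_n=\tr\circ\rho_n$ converge to a trace $\tau_\infty$ on $A$, and $\tau=\frac12\sum2^{-n}\tau_n+\frac12\tau_\infty$ is faithful.

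We build $\pi_1$ and $\pi_2$ as direct sums of sequences of blocks $\rho_n$. On each block, $D_i$ is the total dimension of the blocks up to and including that one. Each sequence interlaces two subsequences, and each of these asymptotically occupies half of the dimension. In the first subsequence, $\rho_n$ asymptotically occupies the proportion $2^{-n}$ of the dimension. In the second, the index $n$ tends to infinity, through even values for $\pi_1$ and odd values for $\pi_2$. Large indices are introduced so slowly that the dimension of a block is negligible compared with the preceding total. Both triples then have the Weyl law $(1,\tau)$. Blocks of even index occupy the proportion $2/3$ in $\pi_1$ and $1/6$ in $\pi_2$.

Suppose $U$ is a leading-order equivalence. Let $E$ be the projection onto the even-index blocks of $\pi_1$ with $D_1\le\lambda$, and put $E'=\car_{[0,2\lambda]}(D_2)$ and $B=E'UE$. By~\eqref{eq:offdiag} and~(E1),
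\begin{equation*}
 \|B-UE\|_2^2=o(\lambda),\qquad\|\pi_2(\gamma)B-B\pi_1(\gamma)\|_2^2=o(\lambda)\quad\forall\gamma\in G.
\end{equation*}
By property~(T) there is an operator $B'=E'B'E$ that intertwines the actions of $G$ exactly, with $\|B'-B\|_2^2=o(\lambda)$. By Schur's lemma its range lies in the even-index blocks, and so $\rk B'\le(1/3+o(1))\lambda$. But $UE$ is a partial isometry of rank $(2/3+o(1))\lambda$. Hence $\|UE-B'\|_2^2\geq(1/3-o(1))\lambda$, a contradiction.
\end{proof}

\section{Applications to Quantum Tori}\label{sec:QT}
If the algebra has only one tracial state, then the Weyl law can be read from the eigenvalues of $D$ alone.

\begin{lemma}\label{lem:unique-trace}
Suppose that $A$ has a unique tracial state $\tau_0$. A spectral triple over $A$ such that
\begin{equation}\label{eq:counting}
 \rk\car_{[0,\lambda]}(|D|)\sim c\lambda^p\quad\text{as}\ \lambda\to\infty,\qquad c,p>0,
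\end{equation}
has the Weyl law $(p,c\tau_0)$.
\end{lemma}
\begin{proof}
Put $E_t=\car_{[0,t]}(p\log\jap D)$. For $a\in A$, the operator $(1-E_t)\pi(a)^{(\epsilon)}E_t$ has rank at most $\rk E_t-\rk E_{t-\epsilon}\le(\epsilon+o(1))\rk E_t$. By~\eqref{eq:Fejer}, it follows that $\|(1-E_t)\pi(a)E_t\|_2^2=o(\rk E_t)$. Hence every limit point of the states $\Tr[\pi(\cdot)E_t]/\rk E_t$ is tracial, and so equals $\tau_0$.
\end{proof}

The algebra $C(\T^n_\theta)$ of a quantum torus is nuclear, and its standard trace $\tau_0$ is faithful. When the algebra is simple, for instance for $n=2$ and $\theta_{12}$ irrational, $\tau_0$ is its only tracial state~\cite{Sl}.

\begin{theorem}
Suppose that $C(\T^n_\theta)$ is simple, and consider spectral triples over it that satisfy~\eqref{eq:counting}.
\begin{enumerate}[(i)]
\item The pairs $(\pi,|D|)$ are classified up to semiclassical equivalence by the two numbers $p$ and $c$. If $p=n$, then $(\pi,|D|)$ is semiclassically equivalent to the regular representation on $L_2(\T^n_\theta)$ with the operator $(|\mathbb B^n|/c)^{1/n}\sqrt\Delta$, where $\Delta$ is the flat Laplacian.
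\item The even triples are classified up to semiclassical equivalence by $p$, $c$, and $[D]\in K^0(C(\T^n_\theta))$.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Lemma~\ref{lem:unique-trace} with Theorems~\ref{thm:A} and~\ref{thm:B}. The operator $\sqrt\Delta$ defines a spectral triple~\cite[\S10]{Po1} with eigenvalues $|k|$, $k\in\Z^n$. It therefore satisfies~\eqref{eq:counting} with exponent $n$ and constant $|\mathbb B^n|$.
\end{proof}

\section{Final Comments}
Bounded commutators entered the proofs of Theorems~\ref{thm:A} and~\ref{thm:B} only through Lemma~\ref{lem:triple}. Both theorems therefore hold for any pair $(\pi,D)$ that satisfies the conclusions of that lemma, whatever the order of $D$.

Our results show that the invariants are complete. They do not determine which values of $(p,\tau,[D])$ occur for a given algebra. They also give no rate for the compact errors in~(E1) and~(E2). Since the Riemannian metric is lost modulo compact operators, it would be interesting to find the smaller ideals, such as weak Schatten classes, modulo which it can be recovered. Non-unital algebras and non-faithful Weyl laws also remain to be treated.

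\begin{thebibliography}{99}
\bibitem{Ar} W.~Arveson, \emph{Notes on extensions of $C^*$-algebras}. Duke Math. J. \textbf{44} (1977), 329--355.
\bibitem{Be} I.~D.~Berg, \emph{An extension of the Weyl--von Neumann theorem to normal operators}. Trans. Amer. Math. Soc. \textbf{160} (1971), 365--371.
\bibitem{Bl} B.~Blackadar, \emph{$K$-theory for operator algebras}, 2nd ed. Cambridge Univ. Press, 1998.
\bibitem{BDF} L.~G.~Brown, R.~G.~Douglas, P.~A.~Fillmore, \emph{Extensions of $C^*$-algebras and $K$-homology}. Ann. of Math. \textbf{105} (1977), 265--324.
\bibitem{Br} N.~P.~Brown, \emph{Invariant means and finite representation theory of $C^*$-algebras}. Mem. Amer. Math. Soc. \textbf{184} (2006), no.~865.
\bibitem{BO} N.~P.~Brown, N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}. Grad. Stud. Math. 88, Amer. Math. Soc., 2008.
\bibitem{Bu} U.~Bunke, \emph{A $K$-theoretic relative index theorem and Callias-type Dirac operators}. Math. Ann. \textbf{303} (1995), 241--279.
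\bibitem{Co76} A.~Connes, \emph{Classification of injective factors}. Ann. of Math. \textbf{104} (1976), 73--115.
\bibitem{Co89} A.~Connes, \emph{Compact metric spaces, Fredholm modules, and hyperfiniteness}. Ergodic Theory Dynam. Systems \textbf{9} (1989), 207--220.
\bibitem{Co94} A.~Connes, \emph{Noncommutative geometry}. Academic Press, 1994.
\bibitem{DE} M.~Dadarlat, S.~Eilers, \emph{Asymptotic unitary equivalence in $KK$-theory}. $K$-Theory \textbf{23} (2001), 305--322.
\bibitem{HM} E.-M.~Hekkelman, E.~McDonald, \emph{A noncommutative integral on spectrally truncated spectral triples, and a link with quantum ergodicity}. arXiv:2412.00628.
\bibitem{HR} N.~Higson, J.~Roe, \emph{Analytic $K$-homology}. Oxford Univ. Press, 2000.
\bibitem{HRY} N.~Higson, J.~Roe, G.~Yu, \emph{A coarse Mayer--Vietoris principle}. Math. Proc. Cambridge Philos. Soc. \textbf{114} (1993), 85--97.
\bibitem{HW} S.~Hua, S.~White, \emph{Uniqueness for embeddings of nuclear $C^*$-algebras into type II$_1$ factors}. arXiv:2601.08779.
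\bibitem{Le} M.~Lesch, \emph{The uniqueness of the spectral flow on spaces of unbounded self-adjoint Fredholm operators}. Contemp. Math. \textbf{366} (2005), 193--224.
\bibitem{MSZ} E.~McDonald, F.~Sukochev, D.~Zanin, \emph{Semiclassical Weyl law and exact spectral asymptotics in noncommutative geometry}. arXiv:2106.02235.
\bibitem{Po1} R.~Ponge, \emph{Noncommutative geometry, spectral asymptotics, and semiclassical analysis, I. Main results}. arXiv:2604.15008.
\bibitem{Po2} R.~Ponge, \emph{Noncommutative geometry, spectral asymptotics, and semiclassical analysis, II. Operator-theoretic tools}. arXiv:2611.25392.
\bibitem{Sc} C.~Schafhauser, \emph{Subalgebras of simple AF-algebras}. Ann. of Math. \textbf{192} (2020), 309--352.
\bibitem{Sl} J.~Slawny, \emph{On factor representations and the $C^*$-algebra of canonical commutation relations}. Comm. Math. Phys. \textbf{24} (1972), 151--170.
\bibitem{Vo} D.~Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}. Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.
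\end{thebibliography}

\end{document}
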